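\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[text={15.0cm,22.0cm}]{geometry}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=(\roman*),itemsep=0pt,topsep=3pt}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Opt}{\mathrm{OPT}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\jobs}{\mathcal{J}}
\newcommand{\machs}{\mathcal{M}}
\newcommand{\hops}{\mathcal{H}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\beg}{\mathrm{beg}}
\newcommand{\fin}{\mathrm{end}}

\title{Connection Types for Scheduling Many Vehicles in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study scheduling problems in which the machines are vehicles that travel through the Euclidean plane to reach their jobs.
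Minimizing the makespan in this setting includes the min-max multiple traveling salesman problem, and minimizing the total weighted completion time includes the multi-depot traveling repairmen problem.
Earlier polynomial time approximation schemes for these problems require a constant number of vehicles.
We give such schemes for any number of vehicles, and allow processing times, release dates and a constant number of machine types.
The scheme for the completion time works for any number of depots.
The one for the makespan needs a constant number of depots, and we show that this assumption cannot be dropped unless \textsf{P}$=$\textsf{NP}.
Both rest on a dynamic program that counts how many vehicles of each connection type cross each cut of a decomposition of the plane.
\end{abstract}

\section{Introduction}

We consider a set $\machs$ of $m$ mobile machines that have to process a set $\jobs$ of $n$ jobs in the Euclidean plane.
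Machine $i$ is at its \emph{depot} $o_i\in\QQ^2$ at time $0$ and moves with speed at most $1$.
Job $j$ has a location $x_j\in\QQ^2$, a rational release date $r_j\geq0$, a rational weight $w_j>0$, and a processing time $p_{ij}\in\QQ_{\geq0}\cup\{\infty\}$ on machine $i$.
To process $j$, the machine has to spend $p_{ij}$ consecutive time units at $x_j$, starting no earlier than $r_j$ and doing nothing else meanwhile.
The completion time of $j$ is denoted by $C_j$.
Two machines have the same \emph{type} if their processing times agree on all jobs; their depots may differ.
Throughout the paper the number of types is bounded by a constant $\kappa$, while $m$ is part of the input.

We study two objectives.
The \emph{makespan} is the time at which all jobs are completed and all machines are back at their depots.
The \emph{total weighted completion time} is $\sum_j w_jC_j$.
If all processing times and release dates are zero, the first objective gives the \emph{min-max multiple traveling salesman problem} and the second one the \emph{traveling repairmen problem}, also called the multi-vehicle minimum latency problem.
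If instead all locations and depots coincide and $\kappa=1$, we get $P|r_j|C_{\max}$ and $P|r_j|\sum w_jC_j$.
We ask for a \emph{polynomial time approximation scheme} (PTAS), that is, for a polynomial time algorithm with ratio $1+\eps$ for every fixed $\eps>0$.

Our dynamic program resembles the PTAS of Jansen, Maack and Solis-Oba \cite{JMS17} for scheduling with assignment restrictions of bounded rankwidth.
They follow a decomposition tree and observe that the jobs sent across a cut matter only through their \emph{connection type} and rounded size.
There are few such classes, so it suffices to count.
Small jobs are placed by volume and made integral afterwards.
In our setting it is the machines that cross the cuts, and a priori no two of them are interchangeable, because each has its own past and its own future.
We therefore introduce assignment restrictions on purpose.
Every machine receives one of constantly many coarse \emph{itineraries}, and in each short step of its itinerary it may only take nearby jobs.
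Machines in the same step of the same itinerary have the same connection type.
For them only total lengths and total processing times need to be controlled, since they stay close enough to each other to even out their work later.

\paragraph{Related work.}

For a single vehicle, the Euclidean traveling salesman problem has a PTAS due to Arora \cite{Aro98} and Mitchell \cite{Mit99}.
Frederickson, Hecht and Kim \cite{FHK78} showed in 1978 that splitting an $\alpha$-approximate tour gives ratio $\alpha+1-1/m$ for the min-max problem with one depot.
In the plane this is $2+\eps$, and we are not aware of a better ratio when $m$ is part of the input.
Monroe and Mount \cite{MM21} gave a PTAS for constant $m$.
For arbitrary $m$, Becker and Paul \cite{BP19} found a PTAS on trees.

The traveling repairmen problem was studied by Fakcharoenphol, Harrelson and Rao \cite{FHR07}.
In general metrics Post and Swamy \cite{PS15} achieved the ratios $7.183$ for one depot and $8.497$ for many.
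Sitters \cite{Sit21} gave a PTAS in the plane for one vehicle, which extends to a constant number of vehicles.
Skachkov and Dorn \cite{SD26} recently obtained an efficient PTAS for one vehicle in every fixed dimension.
To our knowledge no PTAS was known for an unbounded number of vehicles, even with one depot and unit weights.
Without travel, approximation schemes are known for the makespan on identical machines \cite{HS87} and on few machine types \cite{BW12}, and for $P|r_j|\sum w_jC_j$ \cite{Afr99}.

The closest work on large fleets concerns capacitated vehicle routing, where the \emph{total} length is minimized and each tour may serve a bounded number of customers.
Das and Mathieu \cite{DM15} gave a quasi-polynomial scheme in the plane.
Sitters \cite{Sit25} reduced the running time to $n^{\Oh_\eps(\log\log n)}$ by passing to the \emph{$m$-paths problem}, in which points have to be covered by $m$ paths with common ends.
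Very recently Friggstad, Grandoni, Mousavi, Ren and Salavatipour \cite{FGMRS26} obtained a PTAS for Euclidean capacitated vehicle routing.

\paragraph{Results.}

We remove the restriction on the number of vehicles for both objectives.
\begin{theorem}\label{thm:makespan}
There is a PTAS for the makespan if the number of distinct depots is bounded by a constant.
\end{theorem}
\begin{theorem}\label{thm:latency}
There is a PTAS for the total weighted completion time, with any number of depots.
\end{theorem}
Both follow from one statement about a bounded time horizon.
A \emph{partial} schedule processes some of the jobs and rejects the others.
Suppose that every job has a rational rejection penalty $e_j\geq0$ and a nondecreasing cost function $f_j:[0,T]\to\mathbb{R}_{\geq0}$, whose values at rational points are rational and computable in polynomial time.
The \emph{cost} of a partial schedule with makespan at most $T$ is the sum of $f_j(C_j)$ over the processed jobs and of $e_j$ over the rejected ones.
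\begin{theorem}\label{thm:horizon}
Fix $\eps>0$ and $\Lambda\in\mathbb{N}$, and suppose that all depots lie in an axis-parallel square of side $\Lambda T$.
In polynomial time we can compute a partial schedule with makespan at most $(1+\eps)T$ and numbers $D_j\in[0,T]$ for its processed jobs, such that $C_j\leq D_j+\eps T$ for these jobs and
\[
\sum_{j\text{ processed}}f_j(D_j)+\sum_{j\text{ rejected}}e_j
\]
is at most the cost of every partial schedule with makespan at most $T$.
\end{theorem}
The assumption on the depots in Theorem~\ref{thm:makespan} is needed:
\begin{theorem}\label{thm:hard}
For some constant $\kappa$, the makespan with an unbounded number of depots cannot be approximated with a ratio below $5/4$ in polynomial time, unless \textsf{P}$=$\textsf{NP}.
\end{theorem}
The algorithms are deterministic, but the degree of their running time is at least exponential in $1/\eps$.
We use planarity in an essential way and make no claim for higher dimensions.

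Section~\ref{sec:cover} contains the dynamic program and Section~\ref{sec:sched} the proofs of the four theorems.
Besides the term ``connection type'' from \cite{JMS17}, we borrow the following.
Shifted dissections and portals are due to Arora \cite{Aro98}.
Replacing routes by bundles of paths with common ends is the approach of Sitters \cite{Sit25}.
Our Cover Lemma contains a PTAS for his $m$-paths problem, and in view of \cite{FGMRS26} we do not claim that special case as new.
We give a full proof because we need optional jobs, counters and a separate length bound for each bundle.
The rounding of crossing numbers is a form of linear grouping \cite{FL81}; rounded counts appear in the dynamic programs of \cite{Lam14,DM15}, and rounded flows through portals in \cite{CA20}.
For Theorem~\ref{thm:latency} we combine the separation of time scales from \cite{Sit21} with the shifting strategy of Hochbaum and Maass \cite{HM85}.

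\section{Preliminaries}\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$, $|x|$ for the Euclidean norm and $|x|_1$ for the $\ell_1$-norm.
The machines are listed explicitly in the input.
Our algorithms output a sequence of jobs for each machine.
Executing the sequences as early as possible is optimal for both objectives, so in proofs it suffices to exhibit any good timing.

\paragraph{Bounds on completion times.}

Let $\tau_j=\min_i(r_j+|o_i-x_j|_1+p_{ij})$.
We assume $\tau_j<\infty$, as otherwise there is no schedule.
For Theorems~\ref{thm:makespan} and~\ref{thm:latency} we also assume $\tau_j>0$, since a job with $\tau_j=0$ can be completed at time $0$ and removed.
Every schedule has $C_j\geq\tau_j/3$.
Serving each job by a separate round trip gives a makespan of at most $2n\max_j\tau_j$.

\paragraph{Excess and transport.}

We use directed multigraphs whose vertices are points of the plane and whose arcs are straight segments.
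Connectivity always means weak connectivity, and every point is connected to itself.
The \emph{excess} $\ex_D(x)$ is the outdegree minus the indegree of $x$ in $D$.
Let $\varphi$ be an integer valued function on the plane with finite support and sum zero.
Then $\|\varphi\|$ denotes the least total $\ell_1$-length of a multigraph with excess $\varphi$.
This value satisfies the triangle inequality, and it is computed by a minimum cost flow on the support of $\varphi$.

\paragraph{Dissections and portals.}

Given $L\in\mathbb{N}$, let $L'$ be the smallest power of two greater than $L$, and let $\sigma\in[L']^2$ be a \emph{shift}.
The \emph{root} is the square $[0,2L']^2-\sigma$, which contains $[0,L]^2$ in its interior.
We split it recursively into four \emph{children} until we reach unit squares, called \emph{cells}.
A square of side $2^i$ has \emph{level} $i$, and there are $\Gamma=\log_2L'+1$ levels below the root.
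For a uniformly random shift and $i<\Gamma$, a fixed cell touches the boundary of the square of level $i$ containing it with probability at most $4/2^i$.

Let $K$ be a power of two.
The map $\rho_i$ rounds both coordinates of a point, measured from the lower left corner of the root, down to multiples of $2^i/K$.
Note that $\rho_i\circ\rho_{i-1}=\rho_i$.
The \emph{portals} of a square $S$ of level $i$ are the $4K$ points of $\partial S$ that are fixed by $\rho_i$.
If $x$ lies on a side of $S$, then $\rho_i(x)$ is a portal on the same side at distance less than $2^i/K$ from $x$.
A partition of a set of portals is \emph{non-crossing} if no four portals belong alternately, in cyclic order, to two different blocks.
The non-crossing partitions of $q$ points are counted by the Catalan numbers, so there are at most $4^q$ of them, and they can be listed in time $2^{\Oh(q)}$.

\section{Walk Cover Results}\label{sec:cover}

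We first solve a problem in which time plays no role and walks of the same type are interchangeable.
A \emph{site} is the center of a cell of $[0,L]^2$.

\begin{definition}
A \emph{cover instance} has at most $k$ connection types and at most $k$ counters.
Type $c$ comes with sites $a_c,b_c$, a number $m_c\geq1$ and a rational length bound $B_c\geq0$.
The counters have a nonnegative integral capacity vector $U$.
Each of $n$ jobs is located at a site and has a list of \emph{options}.
An option has a nonnegative rational cost and a nonnegative integral usage vector, and it names at most one type.

A \emph{cover} selects one option per job, with total usage at most $U$, and for each $c$ it selects $m_c$ polygonal walks from $a_c$ to $b_c$.
Every job whose option names $c$ has to lie on one of these walks.
The cover is \emph{$\alpha$-feasible} if the walks of type $c$ have total length at most $\alpha B_c$ for every $c$.
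Its cost is the total cost of the selected options.
\end{definition}

Let $N\geq2$ be an upper bound on $n$, $L$, all $m_c$ and all entries of $U$.

\begin{lemma}[Cover Lemma]\label{lem:cover}
Fix $k$ and $\gamma\in(0,1]$.
In time polynomial in $N$ and the input length, we can either find a $(1+\gamma)$-feasible cover that costs no more than any $1$-feasible cover, or correctly report that there is no $1$-feasible cover.
\end{lemma}

Shortcutting the walks of type $c$ to their jobs gives total length at most $\sqrt2L(n+m_c)$.
Hence we may assume $B_c\leq3N^2$.

\paragraph{A plane graph.}

Let $K_0\geq4/\gamma$ be a fixed power of two.
In every cell, mark the center and the $4K_0$ boundary points whose coordinates are multiples of $1/K_0$, and draw all segments between the marked points of the cell.
Let $G$ be the plane graph formed by these segments; its vertices are the marked points and the crossings.
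The vertices of $G$ on the sides of cells are exactly the marked ones.
We assign every edge to one cell that contains it.
All edges have length at least $\lambda$ for some rational constant $\lambda\in(0,1]$ that depends only on $K_0$.

The segment between two sites $x,y$ meets the sides of cells in at most $|x-y|_1$ points.
Moving each of them to the nearest marked point on its side gives a walk in $G$ of length at most
\begin{equation}\label{eq:stretch}
|x-y|+|x-y|_1/K_0\leq(1+\gamma/2)|x-y|.
\end{equation}
We set $M=\lceil5N^2/\lambda\rceil$ and let $K$ be the smallest power of two with $K\geq K_0$ and $K\geq340k\Gamma/(\lambda\gamma)$.
Thus $K=\Oh(\log N)$.

\paragraph{Rounded counts.}

We cannot afford an exact count for each portal, as this gives $N^{\Theta(K)}$ possibilities.
Call a nonnegative integral function on the portals of a square \emph{compact} if its sum $t$ is at most $2M$ and it is a sum of at most $K$ point masses, all of size $\lceil t/K\rceil$ except for at most one smaller one.
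Given $t$, such a function is described by a multiset of at most $K$ portals and one further portal.
So there are $M\cdot2^{\Oh(K)}$ compact functions.
A \emph{balance} is a difference of two compact functions.

\begin{lemma}\label{lem:group}
Let $S$ have level $i$ and let $\psi$ be an integral function on $\partial S$ with $\Delta=\sum_x|\psi(x)|\leq2M$.
There is a balance $\varphi$ with the same sum as $\psi$ and $\|\varphi-\psi\|\leq5\cdot2^i\Delta/K$.
\end{lemma}
\begin{proof}
We treat the positive and the negative part of $\psi$ separately.
Consider one of them as $t\geq1$ units on $\partial S$.
First move every unit from $x$ to $\rho_i(x)$, which costs at most $2^it/K$.
Then order the units along $\partial S$, starting at a corner, and split them into at most $K$ consecutive groups of size $q=\lceil t/K\rceil$, the last one possibly smaller.
Move each group to the position of its first unit.
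In a group at most $q-1\leq t/K$ units move, each by at most the length of the part of $\partial S$ that the group spans.
These parts have total length at most $4\cdot2^i$.
\end{proof}

\subsection*{Dynamic Program}

We run the following program for every shift.
Let $\beta_c=m_c(\mathbf{1}_{a_c}-\mathbf{1}_{b_c})$, and let $\beta_{c,S}$ agree with $\beta_c$ on the square $S$ and be zero elsewhere.

\paragraph{States.}

A \emph{state} of $S$ consists of a usage vector $u\leq U$ and, for every type $c$, a triple $(\varphi_c,\pi_c,t_c)$:
\begin{enumerate}
\item $\varphi_c$ is a balance of $S$. If $S$ is a cell, it is instead any integral function on the vertices of $G$ in $\partial S$ whose absolute values sum to at most $2M$.
\item $\pi_c$ is a partition of a set that consists of some portals of $S$ and, if $a_c\in S$, the site $a_c$. Its restriction to the portals is non-crossing.
\item $t_c\in[0,6N^2]$ is a multiple of $1/K$.
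\end{enumerate}
Every square has $N^{\Oh(1)}2^{\Oh(kK)}=N^{\Oh(1)}$ states.
A \emph{realization} of a state selects options with total usage $u$ for the jobs in $S$, and for each $c$ a multigraph $D_c$ of Euclidean length at most $t_c$, such that:
\begin{enumerate}[label=(R\arabic*)]
\item $\ex_{D_c}=\varphi_c+\beta_{c,S}$.
\item The points of each block of $\pi_c$ are connected in $D_c$.
\item Every job in $S$ whose option names $c$ is connected in $D_c$ to a point of $\pi_c$.
\end{enumerate}
For each state that it reaches, the program keeps the cheapest realization found.

\paragraph{Cells.}

For a cell $S$ and each $c$, we enumerate all multigraphs $D_c$ with at most $M$ arcs, formed from edges assigned to $S$, whose excess in the interior of $S$ is $\beta_{c,S}$.
There are $M^{\Oh(1)}$ of them, because $S$ has constantly many edges.
Let $\varphi_c$ be the excess on $\partial S$.
Let $\pi_c$ be the partition that $D_c$ induces on its non-isolated vertices in $\partial S$, together with $a_c$ if $a_c\in S$.
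Let $t_c$ be the sum of the arc lengths, each rounded up to a multiple of $1/K$.
Options naming $c$ are allowed if and only if the center of $S$ is connected to a point of $\pi_c$.
A knapsack-type program over the jobs in $S$ then finds the cheapest selection of allowed options for each $u$.

\paragraph{Inner squares.}

Let $S$ have level $i\geq1$.
We try all combinations of reached states of its children $S_1,\dots,S_4$ with a state of $S$ whose usage vector is the sum of theirs.
Fix a type and write $(\varphi^r,\pi^r,t^r)$ for the triple of $S_r$.
Let $Y$ be the set of all points of $\pi^1,\dots,\pi^4$.
For $y\in Y\cap\partial S$ we call $\{y,\rho_i(y)\}$ a \emph{link}.
Let $\pi^*$ be the finest partition of $Y\cup\rho_i(Y\cap\partial S)$ that keeps every link and every block of every $\pi^r$ together.
The triple $(\varphi,\pi,t)$ of $S$ is \emph{compatible} with those of the children if:
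\begin{enumerate}[label=(C\arabic*)]
\item $\varphi$ and $\sum_r\varphi^r$ have the same sum.
\item Every block of $\pi$ lies in a block of $\pi^*$, and every block of $\pi^*$ contains a point of $\pi$.
\item $t=\sum_rt^r+\|\varphi-\sum_r\varphi^r\|+2\sum_{y\in Y\cap\partial S}|y-\rho_i(y)|_1$.
\end{enumerate}
If this holds for all types, the state of $S$ is reached.
To realize it, take the union of the realizations of the children.
Add a shortest multigraph with excess $\varphi-\sum_r\varphi^r$, and two opposite arcs for each link.
Then (R1) and the length bound are immediate.
Every block of $\pi^*$ is connected, so (C2) yields (R2) and (R3).

A state of the root is \emph{final} if $\varphi_c=0$, $\pi_c=\{\{a_c\}\}$ and $t_c\leq(1+\gamma)B_c$ for all $c$.

\begin{lemma}\label{lem:sound}
A realization of a final state yields a $(1+\gamma)$-feasible cover of the same cost.
\end{lemma}
\begin{proof}
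By (R3) the component of $a_c$ in $D_c$ contains all jobs whose option names $c$.
The excess sums to zero on this component, so by (R1) it contains $b_c$ as well.
After adding $m_c$ arcs from $b_c$ to $a_c$ the component is Eulerian.
Removing these arcs from an Euler tour leaves $m_c$ walks from $a_c$ to $b_c$ that visit all of its vertices.
\end{proof}

\paragraph{The states of a given cover.}

Fix a $1$-feasible cover and a type $c$; we omit the index $c$.
Shortcut the walks of this type to their jobs and embed them into $G$ using \eqref{eq:stretch}.
Their union $H$ is a connected multigraph in $[0,L]^2$ that contains $a$, has excess $\beta$ and has length at most $(1+\gamma/2)B$.
Its number of arcs is $|H|\leq1.5B/\lambda\leq M$.

For a square $S$ of level $i$, let $H_S$ consist of the arcs whose edges are assigned to cells of $S$.
Let $X_S$ be the set of their endpoints on $\partial S$, let $\Delta_S$ be the sum of the degrees of these points in $H_S$, and let $\psi_S$ be the excess of $H_S$ on $\partial S$.
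All arcs of $H$ at an interior point of $S$ belong to $H_S$.
Hence $\ex_{H_S}=\psi_S+\beta_S$, and for an inner square
\begin{equation}\label{eq:additive}
\psi_S=\psi_{S_1}+\dots+\psi_{S_4}.
\end{equation}
We let $\varphi_S=\psi_S$ for cells and otherwise obtain $\varphi_S$ from $\psi_S$ by Lemma~\ref{lem:group}.
Let $X_S^+=X_S\cup(\{a\}\cap S)$.
Following a path in $H$ towards $a$ until it leaves $H_S$ shows:
\begin{equation}\label{eq:escape}
\text{Every vertex of $H_S$ is connected in $H_S$ to a point of $X_S^+$.}
\end{equation}
The \emph{image} of $x\in X_S$ is $\rho_i(x)$, and the image of $a$ is $a$.
Let $\pi_S$ be the finest partition of the images of $X_S^+$ such that points connected in $H_S$ have their images in the same block.

\begin{lemma}\label{lem:compatible}
The partition $\pi_S$ is non-crossing on the portals.
For an inner square, the pair $(\varphi_S,\pi_S)$ satisfies (C1) and (C2) with respect to the pairs $(\varphi_{S_r},\pi_{S_r})$.
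\end{lemma}
\begin{proof}
Since $K$ and $K_0$ are powers of two, $\rho_i(x)$ is a vertex of $G$ for $x\in X_S$.
The segment from $x$ to $\rho_i(x)$ is therefore a path of $G$ on $\partial S$, and $\rho_i$ maps all of its vertices to $\rho_i(x)$.
Adding these paths to $H_S$ gives a plane graph inside $S$ whose components induce exactly $\pi_S$.
Two disjoint paths in $S$ cannot have alternating ends on $\partial S$, which proves the first claim.

Condition (C1) follows from \eqref{eq:additive}.
For (C2) let $Z=\bigcup_rX^+_{S_r}$.
The image of $x\in Z$ is the same in all children in which it is defined.
We denote it by $y(x)$, so that $Y=y(Z)$.
Suppose that $x,x'\in Z$ are joined by a path in $H_S$.
Cut this path wherever it changes from one child to another.
Each piece lies in one $H_{S_r}$ and has both ends in $X^+_{S_r}$.
Hence $y(x)$ and $y(x')$ lie in the same block of $\pi^*$.

Moreover $X_S^+\subseteq Z$, and for $x\in X_S$ the point $y(x)$ lies on $\partial S$ and is linked to $\rho_i(y(x))=\rho_i(x)$.
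So every block of $\pi_S$ lies in a block of $\pi^*$.
Finally, every block of $\pi^*$ contains some $y(x)$ with $x\in Z$.
By \eqref{eq:escape}, $x$ is connected in $H_S$ to some $x'\in X_S^+$, and the block contains the image of $x'$ in $S$.
\end{proof}

Define $t_S$ for cells by rounding the arc lengths of $H_S$ as above, and for inner squares by (C3).

\begin{lemma}\label{lem:length}
There is a shift for which $t_S\leq(1+\gamma)B$ holds for all squares and all types.
\end{lemma}
\begin{proof}
The values increase towards the root, so it suffices to consider the root.
Rounding the arcs adds at most $|H|/K$ to the length of $H$.
By \eqref{eq:additive}, the transport term of $S$ in (C3) is at most $\|\varphi_S-\psi_S\|+\sum_r\|\varphi_{S_r}-\psi_{S_r}\|$, and at the root we have $\varphi_S=\psi_S=0$.
By Lemma~\ref{lem:group}, a square $S$ of level $i<\Gamma$ thus contributes at most $10\cdot2^i\Delta_S/K$ to all transport terms together.
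Its at most $\Delta_S$ portals in $\pi_S$ contribute at most $4\cdot2^i\Delta_S/K$ to the links of its parent.

An arc adds at most $2$ to $\Delta_S$, and it does so only if its cell touches $\partial S$.
For a random shift, the sum of $\Delta_S$ over the squares of level $i$ therefore has expectation at most $8|H|/2^i$.
So the expected total overhead is at most $(1+112\Gamma)|H|/K\leq113\Gamma|H|/K$.
Types with $|H|=0$ have no overhead.
Divide the overhead of each other type by its $|H|$ and sum over these types.
We see that for some shift every type has overhead at most
\[
113k\Gamma|H|/K\leq170k\Gamma B/(\lambda K)\leq\gamma B/2.\qedhere
\]
\end{proof}

\paragraph{Results.}

Take a cheapest $1$-feasible cover and the shift from Lemma~\ref{lem:length}.
The triples $(\varphi_S,\pi_S,t_S)$ of all types and the usage of the jobs in $S$ form a state of $S$.
In a cell this state is enumerated, and the options of the cover are allowed by \eqref{eq:escape}.
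By Lemma~\ref{lem:compatible} and induction, the program reaches all of these states, at no greater cost than the cover has in the respective square.
The state of the root is final.
There are polynomially many shifts, squares and states.
Returning the cheapest realization of a final state over all shifts and applying Lemma~\ref{lem:sound} proves the Cover Lemma.

\section{Scheduling Results}\label{sec:sched}

We begin with Theorem~\ref{thm:horizon}.
Scale so that $T=1$ and translate so that the depots lie in $[1,\Lambda+1]^2$.
A machine that is home at time $1$ never leaves $Q=[0,\Lambda+2]^2$, so we reject and remove all jobs outside $Q$.
Choose $\delta\leq\min\{1/10,\eps/31\}$ such that $1/\delta$ is an integer, and set
\[
\eta=\delta^2,\qquad\zeta=\delta^3,\qquad\mu=\zeta/n.
\]
The interval $[0,1]$ is divided into \emph{hops} $[(h-1)\eta,h\eta)$ for $h\in[1/\eta]$, the last one being closed.
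It is also divided into \emph{slots} of length $\delta$, numbered by $v\in[1/\delta]$.
We write $\hops_v$ for the set of the $1/\delta$ hops in slot $v$.

The points of $\zeta\ZZ^2\cap Q$ are called \emph{anchors}.
For every point of $Q$ we fix a nearest anchor, which has distance at most $\zeta$.
Likewise $\bar x_j$ is a point of $\mu\ZZ^2\cap Q$ at distance at most $\mu$ from $x_j$.
A job is \emph{small} on a machine if its processing time there is at most $\eta$, and \emph{big} otherwise.

\subsection*{Itineraries}

In each hop a machine travels and starts some small jobs.
It can then start at most one big job, which keeps it in place until the hop is over.
An itinerary records this behavior up to rounding.

\begin{definition}
An \emph{itinerary} $\iota$ consists of a machine type $\theta$, anchors $z_0,\dots,z_{1/\eta}$ with $z_{1/\eta}=z_0$ and $|z_h-z_{h-1}|\leq2\eta$, a number $q_h$ for each hop and a number $d_v$ for each slot.
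These numbers are multiples of $\zeta$ in $[0,1]$.
Starting with $\fin_0=0$, we define for each slot $v$ and each $h\in\hops_v$
\[
\beg_v=\max\{v\delta,\fin_{v-1}\},\quad
\fin_v=\beg_v+d_v+\sum_{g\in\hops_v}q_g,\quad
s_h=\beg_v+d_v+\sum_{g\in\hops_v,\,g<h}q_g,
\]
and we require $\fin_{1/\delta}\leq1+6\delta$.
\end{definition}

Here $q_h$ is the time reserved for a big job at $z_h$, and $d_v$ is the time reserved for travel and small jobs in slot $v$.
The number of itineraries is constant.

\paragraph{The cover instance.}

A \emph{guess} specifies a number $m_\iota$ for each itinerary.
For every machine type $\theta$ and anchor $z$, the numbers $m_\iota$ of the itineraries with type $\theta$ and $z_0=z$ have to sum to the number of machines of type $\theta$ whose depot has nearest anchor $z$.
For each $\iota$ with $m_\iota\geq1$ and each hop, the guess also specifies nonnegative multiples $B_{\iota,h}$ and $P_{\iota,h}$ of $\mu$ such that
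\begin{equation}\label{eq:budget}
\sum_{h\in\hops_v}(B_{\iota,h}+P_{\iota,h})\leq m_\iota d_v\qquad\text{for every slot }v.
\end{equation}
There are $(mn)^{\Oh(1)}$ guesses.

A guess defines a cover instance in which job $j$ is located at $\bar x_j$.
Each pair $(\iota,h)$ with $m_\iota\geq1$ is a connection type, with $m_\iota$ walks from $z_{h-1}$ to $z_h$ and length bound $B_{\iota,h}$.
It has a \emph{small counter} of capacity $P_{\iota,h}/\mu$ and a \emph{big counter} of capacity $m_\iota$.
Job $j$ has a rejection option of cost $e_j$ that names no type and uses no counter.
Furthermore, consider a pair $(\iota,h)$ with $h\in\hops_v$ and $r_j\leq v\delta$, and let $p$ be the processing time of $j$ on the machine type of $\iota$.
\begin{enumerate}
\item If $p\leq\eta$ and $|\bar x_j-z_h|\leq2\eta$, then $j$ has an option that names $(\iota,h)$ and uses $\lceil p/\mu\rceil$ units of its small counter.
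\item If $\eta<p\leq q_h$ and $|x_j-z_h|\leq\zeta$, then $j$ has an option that names no type and uses one unit of the big counter of $(\iota,h)$.
\end{enumerate}
In both cases the cost is $f_j(D)$ with $D=\max\{0,s_h+p-8\delta\}$.
Note that $D\leq1$, because $s_h+p\leq\fin_v+\eta$.
After scaling by $1/\mu$ and translating by $(\frac12,\frac12)$, all locations and anchors are sites.
So the Cover Lemma applies with constant $k$ and $N=\Oh(mn)$.
We continue to measure lengths in the unscaled unit.

\begin{lemma}\label{lem:complete}
For every partial schedule with makespan at most $1$ there is a guess whose instance has a $1$-feasible cover of no greater cost.
\end{lemma}
\begin{proof}
We first give each machine an itinerary of its own type.
Let $z_h$ be the anchor nearest to its position at time $h\eta$.
Then $|z_h-z_{h-1}|\leq\eta+2\zeta\leq2\eta$.
If it starts a big job in hop $h$, let $q_h$ be the processing time rounded up to a multiple of $\zeta$, and otherwise let $q_h=0$.
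This job is still running at time $h\eta$, so it is within distance $\zeta$ of $z_h$.
A small job $j$ started in hop $h$ has $|\bar x_j-z_h|\leq\mu+\eta+\zeta\leq2\eta$.

Consider the walk from $z_{h-1}$ to $z_h$ through the points $\bar x_j$ of the small jobs started in hop $h$, in their order.
Let $B_h$ be its length rounded up to a multiple of $\mu$.
Let $P_h$ be the sum of the processing times of these jobs, each rounded up to a multiple of $\mu$.
Let $d_v$ be $\sum_{h\in\hops_v}(B_h+P_h)$ rounded up to a multiple of $\zeta$.
We compare $d_v$ to $\alpha_v$, the distance traveled in slot $v$ plus the processing time of the small jobs started in it.
We have $\alpha_v\leq\delta+\eta$.
The roundings add at most $2\zeta+\mu$ per hop, $3\mu$ per job and $\zeta$ per slot, so
\[
d_v\leq\alpha_v+3\zeta/\delta+3n\mu+\zeta\leq\alpha_v+4\eta.
\]
Over all slots and hops, the $d_v$ and $q_h$ thus exceed the true durations by at most $4\eta/\delta+\zeta/\eta=5\delta$.

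Suppose that the machine starts job $j$ at time $t$ in hop $h\in\hops_v$.
Unrolling the definition of $\beg_v$, there is a slot $v'\leq v$ with
\[
s_h=v'\delta+d_{v'}+\dots+d_v+\sum_{g\in\hops_{v'}\cup\dots\cup\hops_v,\ g<h}q_g .
\]
The activities counted in $\alpha_{v'},\dots,\alpha_{v-1}$ and the big jobs in the last sum take place at disjoint times within $[(v'-1)\delta,t]$.
Hence
\[
s_h\leq v'\delta+\bigl(t-(v'-1)\delta\bigr)+\alpha_v+5\delta\leq t+8\delta .
\]
In the same way, all activities from slot $v'$ on take place within $[(v'-1)\delta,1]$, which gives $\fin_{1/\delta}\leq1+6\delta$.
So we have defined an itinerary.
Job $j$ has $r_j\leq t\leq v\delta$ and therefore has an option for this itinerary and hop, with $D\leq C_j$.

Now let $m_\iota$ count the machines with itinerary $\iota$, and let $B_{\iota,h}$ and $P_{\iota,h}$ be the sums of their values $B_h$ and $P_h$.
Then \eqref{eq:budget} holds.
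The walks and options above, with the rejection option for the rejected jobs, form a $1$-feasible cover.
Its cost is at most that of the schedule, as the $f_j$ are nondecreasing.
\end{proof}

\paragraph{Balancing.}

A cover only bounds the average work of the machines with a given itinerary.
Fix an itinerary and a slot $v$.
A \emph{leg} has, for each $h\in\hops_v$, a list of jobs that have an option of kind (i) for this hop.
Its \emph{duration} is the processing time of these jobs, each rounded up to a multiple of $\mu$, plus the lengths of the walks from $z_{h-1}$ through the points $\bar x_j$ of the list to $z_h$.

\begin{lemma}[Balancing Lemma]\label{lem:balance}
Consider legs with disjoint sets of jobs and average duration at most $d$.
In polynomial time we can redistribute their jobs, each staying in its hop, so that every leg has duration at most $d+19\eta$.
\end{lemma}
\begin{proof}
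We compute with the length of every segment rounded up to a multiple of $\mu$.
This raises the average to at most $d+n\mu+\mu/\delta\leq d+2\eta=:d'$.
All points of hop $h$ lie within $2\eta$ of $z_h$, so every rounded segment has length at most $4\eta$.
Every rounded processing time is at most $\eta$.

We retire legs one at a time and maintain that the remaining ones have average duration at most $d'$.
Suppose that a remaining leg $A$ has duration more than $d'+17\eta$.
Then another remaining leg $B$ has duration at most $d'$.
Let $h$ be a hop in which $A$ has the list $A_1A_2$ and $B$ has the list $B_1B_2$, split at arbitrary positions.
Form legs $A',B'$ by exchanging the lists of all earlier hops, keeping those of all later hops, and giving $B_1A_2$ to $A'$ and $A_1B_2$ to $B'$.
In the two legs together only two segments are replaced, so their total duration grows by at most $8\eta$.

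Let $h$ and the two split positions advance one job at a time.
Then $A'$ changes from $A$ to $B$ by single insertions and deletions, each of which alters its duration by at most $9\eta$.
Stop as soon as this duration is at most $d'+17\eta$.
At this point it still exceeds $d'+8\eta$.
Replace $A,B$ by $A',B'$ and retire $A'$.
The total duration of the remaining legs drops by more than $d'$, so the invariant is preserved.
When no such leg $A$ is left, all durations are at most $d'+17\eta$.
\end{proof}

\begin{lemma}\label{lem:schedule}
A $(1+\delta)$-feasible cover for any guess can be turned in polynomial time into a partial schedule with makespan at most $1+29\delta$.
It rejects the same jobs as the cover, and every other job has $C_j\leq D_j+31\delta$, where $D_j$ is the value $D$ of its option.
\end{lemma}
\begin{proof}
Assign the itineraries to the machines as the guess prescribes.
For each pair $(\iota,h)$, give one of its walks and at most one job from its big counter to each machine with itinerary $\iota$.
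Assign every job whose option names $(\iota,h)$ to one walk through it, and shortcut the walks to their jobs.
By \eqref{eq:budget} the resulting legs of $\iota$ in slot $v$ have average duration at most $(1+\delta)d_v$.
By the Balancing Lemma we may assume that each has duration at most $(1+\delta)d_v+19\eta$.

A machine first moves to $z_0$, where it arrives before time $\delta$.
It starts slot $v$ at time $v\delta$ or when it has finished slot $v-1$, whichever is later.
Hence all release dates are respected.
In hop $h$ it follows its walk and makes a detour of length at most $2\mu$ to each small job.
It then makes a detour of length at most $2\zeta$ from $z_h$ to its big job, if it has one.
After the last hop it returns from $z_0$ to its depot.

Compared to the times $d_v$ and $q_h$ reserved in the itinerary, it needs at most
\[
\sum_v(\delta d_v+19\eta)+2n\mu+2\zeta/\eta+\zeta\leq\delta(1+6\delta)+21\delta+3\zeta\leq23\delta
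\]
additional time in total.
By induction over the slots, it starts slot $v$ no later than $\beg_v$ plus the additional time allowed for the earlier slots.
So it starts every job of hop $h$ by time $s_h+23\delta$ and is home by time $\fin_{1/\delta}+23\delta$.
The claims follow from $s_h+p\leq D_j+8\delta$ and $\fin_{1/\delta}\leq1+6\delta$.
\end{proof}

\paragraph{Results.}

We apply the Cover Lemma with $\gamma=\delta$ to every guess and convert the cheapest cover found by Lemma~\ref{lem:schedule}.
By Lemma~\ref{lem:complete} some cover is found, and it costs no more than any partial schedule with makespan at most $1$.
As $31\delta\leq\eps$, this proves Theorem~\ref{thm:horizon}.

\subsection*{Makespan}

\begin{proof}[Proof of Theorem~\ref{thm:makespan}]
Let $\Lambda/2$ be the number of distinct depots and let $T>0$.
Join two depots if their $\ell_\infty$-distance is at most $2T$.
Every component of this graph lies in a square of side $\Lambda T$.
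A job has $\ell_\infty$-distance at most $T$ from the depots of at most one component, and no other component can process it by time $T$.
If some job is that close to no component, then $T<\Opt$.

Otherwise we apply Theorem~\ref{thm:horizon} to each component and its jobs, with $f_j=0$ and $e_j=1$.
If $T\geq\Opt$, no job is rejected and we get a schedule with makespan at most $(1+\eps)T$.
We try $T=(1+\eps)^i\max_j\tau_j/3$ for $i=0,1,\dots$ until no job is rejected.
By the bounds of Section~\ref{sec:prelim} this takes $\Oh(\log(2n)/\eps)$ attempts, and the makespan is at most $(1+\eps)^2\Opt$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The reduction of Ebenlendr, Kr\v{c}\'al and Sgall \cite{EKS14} for graph balancing shows that the following problem is \textsf{NP}-hard.
We are given a graph of maximum degree $3$, with edge weights in $\{1,2\}$ and initial vertex loads in $\{0,1,2\}$.
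Can every edge add its weight to one of its ends so that no load exceeds $2$?

Number the vertices and the edges, and place vertex $v$ at $(v,0)$.
Route edge $e=\{v,v'\}$ along the integer grid via $(v,e)$ and $(v',e)$, and subdivide it at every grid point on the way.
The pieces keep the weight $\omega$ of $e$, and the new vertices get initial load $2-\omega$.
A new vertex can take one of its two edges but not both, so the answer does not change.
Every grid point carries at most four vertices.

Each vertex becomes a machine with its depot at this vertex.
Its type consists of its coordinates modulo $31$ and its index among the vertices at its grid point, so $\kappa\leq4\cdot31^2$.
Each edge becomes a job located at one of its ends.
Its processing time is its weight on the types of its ends and $\infty$ on all other types.
Each positive initial load becomes a job at its vertex in the same way.
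All release dates are zero.
Finally we scale all coordinates by $1/10$.

In a yes-instance every machine gets at most two jobs, both within distance $1/10$ of its depot, so the makespan is at most $2.4$.
Conversely, a machine that has finite processing time for a job, but is not one of its vertices, has distance at least $3$ from it.
A schedule with makespan below $3$ therefore uses only the intended machines, and their integral loads are at most $2$.
The gap is $3/2.4=5/4$.
\end{proof}

\subsection*{Weighted Completion Time}

We work in phases of geometrically growing length, after each of which all machines return home.
A job that is left for the next phase pays a penalty, and this penalty covers the delay caused by the returns.
It also covers the jobs that we give up when we split the plane into independent squares.

Let $C_j^*$ be the completion times in an optimal schedule that starts all jobs as early as possible, and let $W(t)=\sum_{j:\,C_j^*>t}w_j$.
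Fix an integer $\nu\geq2$ and set $R=2^\nu$ and $\Lambda=4R\nu$.
For $\xi\in\{0,\dots,\nu-1\}$ define
\[
t_\ell=2^{\xi+\ell\nu}\cdot\frac{\min_j\tau_j}{3R},\qquad\ell=0,1,2,\dots
\]
Then $t_\ell=Rt_{\ell-1}$ and $t_0<C_j^*$ for all $j$.
Taken over all $\xi$, these numbers form a geometric sequence with ratio $2$, so those below $C_j^*$ sum to less than $2C_j^*$.
Hence some $\xi$ satisfies
\begin{equation}\label{eq:thresholds}
\sum_{\ell\geq0}t_\ell W(t_\ell)\leq2\,\Opt/\nu .
\end{equation}
The algorithm is run for every $\xi$.
We analyze a run with \eqref{eq:thresholds}.

\paragraph{The phases.}

Let $J_\ell$ be the set of jobs that are unprocessed before phase $\ell\geq1$, and let $w(J_\ell)$ be their total weight.
For this phase we set
\[
T=2t_\ell,\qquad f_j(t)=w_j\max\{0,t-t_{\ell-1}\},\qquad e_j=6t_\ell w_j .
\]
For $\sigma\in[\Lambda]$, consider the horizontal and vertical lines with coordinates in $(\sigma+\Lambda\ZZ)T$.
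A \emph{border job} is a job of $J_\ell$ within distance $T/2$ of such a line.
A job is a border job for at most four values of $\sigma$.
We choose $\sigma$ so that the weight of the border jobs is minimal, and thus at most $4w(J_\ell)/\Lambda$.

The lines divide the plane into half-open squares.
To each square that contains a job of $J_\ell$ we apply Theorem~\ref{thm:horizon} with accuracy $1/(2R)$, using the jobs of $J_\ell$ and the depots in this square.
The error in time is $T/(2R)=t_{\ell-1}$, so all machines are home after at most $3t_\ell$ time units.
We execute these partial schedules in parallel, starting at time $3(t_1+\dots+t_{\ell-1})\leq4t_{\ell-1}$.
Postponing them in this way violates no release date.

Let $F_\ell$ be the sum of $f_j(D_j)$ over the jobs processed in phase $\ell$ and of $e_j$ over the jobs of $J_\ell$ that it rejects.
Moreover let $F_0=6t_0w(\jobs)=6t_0W(t_0)$.
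For every $\ell\geq1$, the value $F_{\ell-1}$ contains the penalty term $6t_{\ell-1}w(J_\ell)$.

\begin{lemma}\label{lem:phase}
$F_\ell\leq\sum_{j:\,t_{\ell-1}<C_j^*\leq t_\ell}w_jC_j^*+6t_\ell W(t_\ell)+F_{\ell-1}/\nu$.
\end{lemma}
\begin{proof}
Let every machine move as in the optimal schedule until time $t_\ell$ and then return home.
It processes only those of its jobs that belong to $J_\ell$, are not border jobs and have $C_j^*\leq t_\ell$.
Such a job is within distance $t_\ell=T/2$ of the depot, and therefore in the same square.
This gives a partial schedule with makespan at most $T$ for every square.
The processed jobs cost at most the first term of the claim, and the rejected jobs with $C_j^*>t_\ell$ at most the second.
The border jobs cost at most
\[
6t_\ell\cdot\frac{4w(J_\ell)}{\Lambda}=\frac{6t_{\ell-1}w(J_\ell)}{\nu}\leq\frac{F_{\ell-1}}{\nu}.
\]
By Theorem~\ref{thm:horizon}, $F_\ell$ is at most the total cost of these partial schedules.
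\end{proof}

\paragraph{Results.}

Let $Z$ be the sum of the largest release date, all finite processing times, and $n$ times the $\ell_1$-diameter of the set of locations and depots.
Then $C_j^*\leq Z$ for all $j$.
Once $t_{\ell-1}\geq Z$, at most four values of $\sigma$ produce a border job, so the chosen one produces none.
The partial schedules in the last proof then have cost $0$.
Hence $F_\ell=0$ and no job is rejected.
This shows that all jobs are processed after polynomially many phases.

A job processed in phase $\ell$ is completed by time $4t_{\ell-1}+D_j+t_{\ell-1}$.
Therefore $w_jC_j\leq f_j(D_j)+6t_{\ell-1}w_j$, and the second term is the penalty of $j$ in $F_{\ell-1}$.
So the objective value is at most $F=\sum_{\ell\geq0}F_\ell$, where the sum ends with the last phase.
Lemma~\ref{lem:phase} and \eqref{eq:thresholds} give $F\leq\Opt+12\,\Opt/\nu+F/\nu$, that is,
\[
\sum_jw_jC_j\leq\frac{1+12/\nu}{1-1/\nu}\,\Opt .
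\]
Choosing $\nu=\lceil13/\eps\rceil+1$ proves Theorem~\ref{thm:latency}.

\end{document}
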